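\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IF}{\mathbb{F}}
\newcommand{\IP}{\mathbb{P}}

\begin{document}

\title{An elementary classification of low genus\\ optimal curves over $\IF_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A curve over a finite field is \emph{optimal} when no curve of the same genus over that field has more rational points. Rigato proved that over $\IF_2$ there is one optimal curve in each genus up to $5$, that there are exactly two in genus $6$, and that there are at least two in genus $7$. We give a short proof based on the theorems of Riemann--Roch and B\'ezout. It uses no computer calculation, no class field theory and no Jacobians.
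\end{abstract}

\section{Introduction}

Among the smooth, projective, absolutely irreducible curves of genus $g$ over a finite field, those with the largest number of rational points are called \emph{optimal}. For the field $\IF_2$ and small $g$, this number was found by Serre \cite{serre1,serre}. We give a new proof of the following result of Rigato \cite{rigato}.

\begin{theorem}\label{main}
The number of $\IF_2$-isomorphism classes of optimal genus $g$ curves over $\IF_2$ is one for $g\le5$, is two for $g=6$, and is at least two for $g=7$.
\end{theorem}

The proof in \cite{rigato} lists the possible Zeta functions by computer. It then treats each of them with results of Howe and Lauter, Torelli's theorem or ray class groups. In genus $6$ it also needs the analysis of an $S_3$-covering and a MAGMA calculation. The cases $g=4,5,6$ can now also be read off from computer enumerations of all curves of these genera \cite{xarles,dragutinovic,hkl}.

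Like \cite{rigato}, we start from Serre's values for the number of points. We then use the fact that so many points fit into a small projective space over $\IF_2$ in very few ways. This gives either an equation of the curve or a degree $2$ map to a curve of genus at most $1$. Such double coverings are counted in Section~\ref{sec:tools} by comparing two Riemann--Roch spaces. Sections~\ref{sec:1} to~\ref{sec:6} treat the curves of genus at most $6$. In Section~\ref{sec:7} the genus $7$ case follows from the inequality $30>20$.

Several ingredients come from earlier work. The branch divisors and the symmetries used in genus $2$ and in Proposition~\ref{6a} are those of \cite{rigato}, as is the idea of branching at a degree $6$ place in genus $7$. Uniqueness in genus $3$ goes back to Dickson \cite{dickson}, and we reproduce the argument of Homma and Kim \cite{hommakim}, which builds on work of Tallini. The choice of the quadric in genus $4$ and the bound behind Lemma~\ref{trisecant} can be found in Faber and Grantham \cite{fg}. Sets in binary projective space with no three points on a line, as in Lemma~\ref{centre}, are studied in general in \cite{dt}. The averaging in Lemma~\ref{sextic} is that of the Plotkin bound for codes. Finally, it is classical to study genus $6$ curves on the quintic del Pezzo surface, as is done in \cite{hkl}.

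\section{Double coverings and plane models of a curve}\label{sec:tools}

Curves, maps, functions and divisors are defined over $\IF_2$. The curves named $X$, $Y$ or $E$ are smooth, projective and absolutely irreducible. We write $N(X)=\#X(\IF_2)$, we denote a canonical divisor by $K$, and we put $\ell(A)=\dim L(A)$. By \cite[Theorem 5]{serre1} (see also \cite{serre}), an optimal curve $X$ of genus $g$ has the following number of rational points.
\begin{equation}\label{table}
\begin{array}{|c|c|c|c|c|c|c|c|c|}
\hline
g&0&1&2&3&4&5&6&7\\
\hline
N(X)&3&5&6&7&8&9&10&10\\
\hline
\end{array}
\end{equation}

A map $X\to Y$ of degree $m$ gives $N(X)\le mN(Y)$. In particular a curve with more than six rational points is not hyperelliptic, so it is embedded by $|K|$.

If $A$ is a divisor on $X$ with $\ell(A)\ge3$, then three independent functions in $L(A)$ define a map of some degree $m$ onto a plane curve $\Gamma$ of degree $e$, with
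\begin{equation}\label{plane}
e\ge2,\qquad me\le\deg A.
\end{equation}
The normalization of $\Gamma$ has genus $\frac12(e-1)(e-2)-\sum\delta_p$, where $p$ runs over the geometric singular points. A point with $\delta_p=1$ is a double point that is resolved by one blow-up.

We also use Castelnuovo's inequality \cite[Theorem 3.11.3]{stichtenoth}: if a function field of genus $g$ is generated by two subfields of indices $n_1,n_2$ and genera $g_1,g_2$, then
\begin{equation}\label{castelnuovo}
g\le n_1g_1+n_2g_2+(n_1-1)(n_2-1).
\end{equation}

A \emph{double covering} $X\to Y$ is a separable map of degree $2$, considered up to isomorphism over $Y$. An inseparable map of degree $2$ preserves the genus, so all the degree $2$ maps that we classify below are double coverings. We recall their description from \cite[Section 3.7]{stichtenoth}. Put $F=\IF_2(Y)$ and $\wp(u)=u^2+u$. The separable quadratic extensions of $F$ are given by $z^2+z=f$ and correspond to the non-zero classes $f\in F/\wp F$. At a place $P$ of $Y$, either the class contains a function regular at $P$, or the least pole order in the class is an odd number $2b_P-1$. In the first case $P$ is unramified and we put $b_P=0$. In the second case $P$ is ramified. We call $\sum b_PP$ the \emph{branch divisor}. By the Hurwitz formula its degree is
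\begin{equation}\label{hurwitz}
g(X)-2g(Y)+1.
\end{equation}

\begin{lemma}\label{count}
Let $Y$ be a curve of genus $0$ or $1$ and let $B$ be an effective divisor of degree $b$ on $Y$. Let $D$ be a sum of $n$ distinct rational points outside $B$, with $1\le n\le b$. Then $Y$ has exactly $2^{b-n+1}-1$ double coverings with branch divisor at most $B$ in which all points of $D$ split. In particular there is exactly one if $n=b$.
\end{lemma}

\begin{proof}
A function in $L(2B)$ gives a branch divisor at most $B$. Conversely, suppose that $f$ gives such a branch divisor. Choose $u_P\in F$, almost all zero, with $v_P(f+\wp u_P)\ge-2v_P(B)$ for all $P$. As $b>2g(Y)-2$, we have $H^1(Y,\mathcal O(B))=0$. So there is $u\in F$ with $v_P(u-u_P)\ge-v_P(B)$ for all $P$ \cite[Theorem 1.5.4]{stichtenoth}, and then $f+\wp u\in L(2B)$.

For $f\in L(2B)$, a point of $D$ splits if and only if $f$ vanishes there. Moreover $\wp u\in L(2B)$ holds if and only if $u\in L(B)$, and in that case $\wp u$ vanishes on $D$. The constant field extension splits no rational point. Hence our coverings correspond to the non-zero elements of
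\[
L(2B-D)/\wp L(B).
\]
The map $\wp$ is $\IF_2$-linear with kernel $\IF_2$. By Riemann--Roch the quotient therefore has dimension $(2b-n+1-g(Y))-(b-g(Y))=b-n+1$.
\end{proof}

\section{Uniqueness in genus $0$ and $1$}\label{sec:1}

\begin{proof}[Proof of Theorem \ref{main} for $g\le1$]
A genus $0$ curve with a rational point is $\IP^1$. Let $X$ have genus $1$ and five rational points, and let $P$ be one of them. A function with polar divisor $2P$ gives a double covering $X\to\IP^1$ in which $\infty$ ramifies. The other four rational points force $0$ and $1$ to split. The branch divisor has degree $2$ by \eqref{hurwitz}, so it is $2\infty$. Now apply Lemma~\ref{count} with $n=b=2$.
\end{proof}

\begin{remark}\label{E}
The optimal genus $1$ curve is $E:y^2+y=x^3+x$. We need two facts about it.

$a)$ Since $N(E)=5$, its Frobenius eigenvalues are $-1\pm i$. So $E$ has $5,5,5,25,25,65$ points over $\IF_{2^d}$ for $d=1,\dots,6$. It therefore has no places of degree $2$ or $3$, four places of degree $5$ and ten of degree $6$.

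$b)$ An automorphism fixing the point at infinity has the form $(x,y)\mapsto(x+r,y+sx+t)$ with $r,s,t\in\IF_2$, and the equation is preserved exactly when $r=s$. Together with the five translations this gives $20$ automorphisms of the curve $E$. The map $\tau(x,y)=(x+1,y+x)$ has order $4$, and $\tau^2(x,y)=(x,y+1)$ fixes no affine point. An involution of a set of five points has a fixed point, so $\tau^2$ preserves no degree $5$ place. Hence $\tau$ permutes the four degree $5$ places transitively.
\end{remark}

\section{Uniqueness in genus $2$}

\begin{proof}[Proof of Theorem \ref{main} for $g=2$]
The canonical map is a double covering $X\to\IP^1$. As $N(X)=6$, the three rational points of $\IP^1$ split. The branch divisor has degree $3$ and contains no rational point, so it is one of the places $x^3+x+1$ and $x^3+x^2+1$. These are exchanged by $x\mapsto x+1$. Now apply Lemma~\ref{count} with $n=b=3$.
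\end{proof}

\section{Uniqueness in genus $3$}

\begin{proof}[Proof of Theorem \ref{main} for $g=3$]
The curve $X$ is a smooth quartic through all seven points of $\IP^2(\IF_2)$. Every $\IF_2$-valued function on these points is given by a quartic form, so the quartic forms vanishing on them make up a space of dimension $15-7=8$. For a $3\times3$ matrix $M$ over $\IF_2$, this space contains
\[
F_M(v)=\det(v,v^{(2)},Mv),\qquad v=(x,y,z)^t,\quad v^{(2)}=(x^2,y^2,z^2)^t.
\]
The differential of $F_M$ at a rational point $v$ is $w\mapsto\det(w,v,Mv)$. It vanishes if and only if $v$ is an eigenvector of $M$. Thus $F_M=0$ exactly when $M$ is scalar, and the forms $F_M$ fill the whole $8$-dimensional space.

Hence $X$ is given by $F_M=0$, where $M$ has no eigenvalue in $\IF_2$. The characteristic polynomial of $M$ is then $T^3+T+1$ or $T^3+T^2+1$. Since $F_{M+1}=F_M$, we may assume that it is the first. This determines $M$ up to conjugation, and $F_{U^{-1}MU}(v)=F_M(Uv)$ for $U\in\mathrm{GL}_3(\IF_2)$.
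\end{proof}

\section{Uniqueness in genus $4$}

\begin{proof}[Proof of Theorem \ref{main} for $g=4$]
The canonical curve $X\subset\IP^3$ is the intersection of a cubic and an absolutely irreducible quadric. A quadric cone has seven rational points and a non-split smooth quadric has five. As $N(X)=8$, the quadric is $\IP^1\times\IP^1$. So $X$ is a curve $F(x,y)=0$ of bidegree $(3,3)$ that misses exactly one of the nine rational points, say $(\infty,\infty)$.

The functions $c(x)/(x^2+x)$ with $\deg c\le3$ have the basis $1$, $\frac1x$, $\frac1{x+1}$, $x$. The last three coordinates in this basis are the values of the binary cubic form $c$ at $0$, $1$, $\infty$. Applying this in both variables, we get
\[
\frac{F(x,y)}{(x^2+x)(y^2+y)}=xy+\alpha x+\beta y+\frac{a_0}{x}+\frac{a_1}{x+1}+\frac{b_0}{y}+\frac{b_1}{y+1}+\gamma
\]
with coefficients in $\IF_2$. After translating $x$ and $y$ we have $\alpha=\beta=0$. Since $F$ is not divisible by $x$, $x+1$, $y$ or $y+1$, we have $a_0=a_1=b_0=b_1=1$. Thus $X$ has the equation
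\[
xy+\frac1{x^2+x}+\frac1{y^2+y}=\gamma.
\]
On the rational curve $y=x/(x+1)$ the left side equals $\bigl(x^3+1+(x+1)^3\bigr)/(x^2+x)=1$. As $X$ does not contain this curve, $\gamma=0$.
\end{proof}

\section{Uniqueness in genus $5$}

Let $X\subset\IP^4$ be a canonical genus $5$ curve with nine rational points. We look for a point from which $X$ projects two-to-one onto $E$. A \emph{chord} is a line through two rational points of $X$, or the tangent line at one.

\begin{lemma}\label{trisecant}
No rational line cuts a divisor of degree at least $3$ on $X$.
\end{lemma}

\begin{proof}
The hyperplanes through such a line would give a divisor $A$ with $\deg A\le5$ and $\ell(A)\ge3$. If $m\ge2$ in \eqref{plane}, then $m=e=2$ and $N(X)\le6$. If $m=1$, then $\Gamma$ is a quintic whose only singularity is one double point, and $N(X)\le7+1$.
\end{proof}

\begin{lemma}\label{centre}
There is a rational point $p\notin X$ such that the chords through $p$ span $\IP^4$.
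\end{lemma}

\begin{proof}
We identify the rational points of $\IP^4$ with the non-zero vectors of $\IF_2^5$, so that the third point on the line through $v$ and $w$ is $v+w$. Put $\Omega=X(\IF_2)$. By Lemma~\ref{trisecant}, no sum of two elements of $\Omega$ lies in $\Omega$.

A \emph{cube} in a rational hyperplane $H$ is the set $\Sigma$ of the eight rational points of $H$ outside a rational plane of $H$. We first observe:
\begin{itemize}
\item[$(*)$] Suppose that at least seven points of $\Sigma$ lie in $\Omega$, and that the tangent line at a point of $\Omega\setminus H$ meets $H$ in a point $p\notin\Sigma$. Then $p$ is as required.
\end{itemize}
Indeed, translation by $p$ divides $\Sigma$ into four pairs, at least three of which lie in $\Omega$. So $p\notin X$, and three chords through $p$ contain six points of $\Sigma$. These span $H$, because a plane contains at most four points of $\Sigma$. The tangent line is a further chord through $p$, and it is not in $H$.

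\smallskip
$i)$ \emph{Suppose that some linear form $h$ equals $1$ on all of $\Omega$.} Let $K$ be the divisor cut by $h$, and let $D$ be the divisor formed by the nine rational points. Their supports are disjoint, so $\wp L(K)\subset L(2K-D)$ and $\ell(2K-D)\ge4$. Riemann--Roch gives
\[
\ell(D-K)=\ell(2K-D)-3\ge1.
\]
Hence the degree $1$ divisor $D-K$ is equivalent to a rational point $P$. Then $D-P$ is the divisor cut by a hyperplane $H$, and $P\notin H$. Its eight points make up the cube $\Sigma=\{v\in H:h(v)=1\}$. By Lemma~\ref{trisecant} the tangent line at $P$ misses $\Sigma$, so $(*)$ applies.

\smallskip
$ii)$ \emph{Suppose that there is no such form.} By linear algebra, some subset of $\Omega$ of odd size has sum zero. A smallest such subset has no proper non-empty subset with sum zero, so it has at most six elements. It cannot have one or three. Thus we have $v_1,\dots,v_5\in\Omega$ with sum zero, any four of which are independent. They span a hyperplane whose ten other rational points are the sums $v_i+v_j$. So the remaining points $w_1,\dots,w_4$ of $\Omega$ lie outside this hyperplane.

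For $a\ne b$, the vector $w_a+w_b$ lies in the hyperplane and not in $\Omega$, so it equals $v_i+v_j$ for some pair $\{i,j\}$. The three pairs attached to $w_1+w_2$, $w_1+w_3$, $w_1+w_4$ are distinct. No two of them are disjoint, since otherwise some $w_b+w_c$ would be a sum of four of the $v_i$, which is the fifth. After renumbering the $v_i$ there are two possibilities.

If the pairs are $\{1,2\},\{1,3\},\{1,4\}$, then
\[
p=v_1+w_1=v_2+w_2=v_3+w_3=v_4+w_4
\]
lies on four chords that span $\IP^4$.

If the pairs are $\{1,2\},\{1,3\},\{2,3\}$, then
\[
\Sigma=v_1+\langle v_1+v_2,\;v_1+v_3,\;v_1+w_1\rangle=\{v_1,v_2,v_3,\;v_4+v_5,\;w_1,w_2,w_3,w_4\}
\]
is a cube in $H=\langle v_1,v_2,v_3,w_1\rangle$, and $v_4\notin H$. The tangent line at $v_4$ contains no other point of $\Omega$. In particular it misses $v_5$, and hence also $v_4+v_5$. So $(*)$ applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $g=5$]
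The quadratic forms vanishing on $X$ make up a space of dimension at least $15-\ell(2K)=3$. So two independent ones also vanish at the point $p$ of Lemma~\ref{centre}. Each of these has three zeros, counted with multiplicity, on every chord through $p$, and therefore vanishes on that chord. As these chords span $\IP^4$, both quadrics are singular at $p$. That is, they are cones with vertex $p$.

Projection from $p$ thus maps $X$ onto a curve that spans $\IP^3$ and lies on two distinct quadrics, which are necessarily irreducible. The degree of this curve is $3$ or $4$, and it divides $\deg X=8$. So it is a space quartic, and the projection has degree $2$. The normalization of the quartic has genus at most $1$ and at least $9/2$ rational points. Hence it is $E$.

Since $N(X)=9$, four rational points of $E$ split in $X$, and the fifth, say $P$, ramifies. The branch divisor has degree $4$ by \eqref{hurwitz}, and $E$ has no places of degree $2$ or $3$. So the branch divisor is $4P$. A translation moves $P$ to the point at infinity, and Lemma~\ref{count} with $n=b=4$ finishes the proof.
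\end{proof}

\section{The two optimal curves of genus $6$}\label{sec:6}

Theorem~\ref{main} for $g=6$ follows from the next two propositions.

\begin{proposition}\label{6a}
Up to isomorphism, exactly one optimal genus $6$ curve is a double covering of $E$.
\end{proposition}

\begin{proof}
In such a covering all five rational points of $E$ split. The branch divisor has degree $5$, so by Remark~\ref{E} it is a degree $5$ place $B$, and $B$ is unique up to automorphisms of $E$. Lemma~\ref{count} with $n=b=5$ gives exactly one double covering with branch divisor at most $B$ in which the five points split. This curve has ten rational points, so its genus is not $1$. Hence its branch divisor is $B$ and its genus is $6$.
\end{proof}

\begin{proposition}\label{6b}
Up to isomorphism, exactly one optimal genus $6$ curve is not a double covering of $E$. It is the normalization of the plane curve $\Phi=0$, where $x_1,x_2,x_3$ are coordinates on $\IP^2$, $x_4=x_1+x_2+x_3$ and
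\[
\Phi=\frac{x_1x_3}{(x_1+x_2)(x_2+x_3)}+\frac{x_2}{x_1}+\frac{x_3}{x_2}+\frac{x_4}{x_3}+\frac{x_1}{x_4}.
\]
\end{proposition}

In the following two lemmas, $X$ is a genus $6$ curve with ten rational points that is not a double covering of $E$. Note that $X$ has no map of degree at most $3$ to $\IP^1$.

\begin{lemma}\label{sextic}
The curve $X$ is the normalization of a plane sextic $\Gamma$.
\end{lemma}

\begin{proof}
Let $D$ be the sum of the ten rational points, so that $\ell(D)\ge5$. Send $f\in L(D)$ to the vector in $\IF_2^{10}$ that records where $f$ has a pole. This map is linear, because two simple poles at an $\IF_2$-rational point cancel. Its kernel is $\IF_2$, and the weight (the number of non-zero entries) of the vector is the degree of $f$.

Choose a $4$-dimensional subspace of the image. Each coordinate is non-zero on at most eight of its vectors, so their weights add up to at most $80$. At most eight of the vectors have odd weight. If all fifteen non-zero vectors had weight at least $5$, the weights would add up to at least $8\cdot5+7\cdot6=82$. Hence there is a function of degree $4$. If $A$ is its polar divisor, then $K-A$ has degree $6$ and $\ell(K-A)=\ell(A)+1\ge3$.

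Apply \eqref{plane} to $K-A$. As $m\le3$, the curve $\Gamma$ is not rational. So if $m\ge2$, then $m=2$ and $\Gamma$ is a smooth cubic with at least five rational points. Then $\Gamma\simeq E$, which we have excluded. Thus $m=1$, and $\Gamma$ is a smooth quintic or a sextic. A smooth plane curve has at most seven rational points.
\end{proof}

\begin{lemma}\label{nodes}
The sextic $\Gamma$ has four singular points. They are rational, each has $\delta=1$, and no three are collinear.
\end{lemma}

\begin{proof}
We have $\sum\delta_p=4$. Projection from a rational point of $\Gamma$ has degree at least $4$, so every such point has multiplicity at most $2$. The ten rational points of $X$ lie over the seven points of $\IP^2(\IF_2)$. Hence at least three of these seven are double points with two smooth branches defined over $\IF_2$.

Suppose that $\Gamma$ has only these three singular points. Then $\Gamma$ contains all of $\IP^2(\IF_2)$, and at one of the three the branches meet with multiplicity $\delta=2$. In suitable affine coordinates they are $y=\alpha x^2+\cdots$ and $y=\beta x^2+\cdots$ with $\alpha\ne\beta$ in $\IF_2$. One of $\alpha,\beta$ is zero, so the line $y=0$ meets $\Gamma$ with multiplicity at least $5$ at this point. It also meets $\Gamma$ at its two other rational points, contradicting B\'ezout's theorem. So there are four singular points $p_1,\dots,p_4$, each with $\delta=1$. Three are rational, hence so is the fourth.

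Let $S$ be the blow-up of the plane at these points. It has $15$ rational points, and the strict transform of $\Gamma$ is $X$. The strict transform of a rational line through exactly $k$ of the $p_i$ has three rational points and meets $X$ in degree $6-2k$. Suppose that $p_1,p_2,p_3$ are collinear. Their line and the three lines $p_ip_4$ become disjoint on $S$. So $X$ misses at least $3+1+1+1$ rational points of $S$, and $N(X)\le9$, a contradiction.
\end{proof}

We now describe the blow-up $S$ of four rational points $p_1,\dots,p_4$, no three of which are collinear. Indices are taken modulo $4$. Let $M_i$ be the exceptional curve over $p_i$, and let $L_{ij}$ be the strict transform of the line $p_ip_j$. We call these curves the \emph{ten lines} of $S$. Each has self-intersection $-1$ and three rational points. The $15$ rational points of $S$ are the twelve points $M_i\cap L_{ij}$ and the three points $L_{ij}\cap L_{kl}$ with $\{i,j,k,l\}=\{1,2,3,4\}$. At each of them exactly two of the ten lines cross, transversally, and the lines meet nowhere else.

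Choose coordinates such that $x_i=0$ is the line $p_ip_{i+1}$. Exactly two of the forms $x_1,\dots,x_4$ are non-zero at each $p_i$, so their sum is zero, as in Proposition~\ref{6b}. Write $\Phi=f_0+f_1+\dots+f_4$, where $f_0$ is the first term and $f_i=x_{i+1}/x_i$ for $i=1,\dots,4$. On $S$ we have
\begin{align*}
(f_0)&=(L_{12}+L_{34})-(L_{13}+L_{24}),\\
(f_i)&=(L_{i+1,i+2}+M_{i+2})-(L_{i,i+1}+M_i)\qquad(i=1,\dots,4).
\end{align*}
In each case the zeros are disjoint from the poles. Each of the ten lines is a pole of exactly one of the five functions. We call the five points
\[
L_{13}\cap L_{24},\qquad M_i\cap L_{i,i+1}\quad(i=1,\dots,4)
\]
\emph{marked}, and the other ten rational points \emph{unmarked}. The two lines through an unmarked point are poles of two different functions. So if $s$ and $t$ are local equations for these lines, then near that point
\begin{equation}\label{local}
\Phi=\frac us+\frac{u'}t+(\text{a regular function}),
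\end{equation}
where $u$ and $u'$ are units. Both take the value $1$ at the point, since the residue field is $\IF_2$.

\begin{proof}[Proof of Proposition \ref{6b}]
\emph{Uniqueness.} By Lemmas~\ref{sextic} and~\ref{nodes}, the curve $X$ lies on $S$ and meets each of the ten lines in degree $2$. It misses exactly five rational points of $S$, and at least one on each line. A point lies on only two lines, so $X$ misses exactly one rational point of each line. It meets the line transversally at the other two, and nowhere else.

Four of the missing points lie on the $M_i$. We number the $p_i$ so that the fifth is $L_{13}\cap L_{24}$. The one on $M_1$ then lies on $L_{12}$ or $L_{14}$, and after exchanging $p_2$ and $p_4$ if necessary it lies on $L_{12}$. This forces the one on $M_2$ to lie on $L_{23}$, then the one on $M_3$ to lie on $L_{34}$, and the one on $M_4$ to lie on $L_{41}$. So the missing points are the marked ones.

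The restriction of $\Phi$ to $X$ can thus have poles only at the unmarked points. There $s$ and $t$ are both uniformizers of $X$, and the two simple poles in \eqref{local} cancel. Hence $\Phi$ is a constant $\gamma\in\IF_2$ on $X$, and $\Gamma$ is the sextic
\[
\Gamma_\gamma:\ \Delta\cdot(\Phi+\gamma)=0,\qquad \Delta=x_1x_2x_3x_4(x_1+x_2)(x_2+x_3).
\]
The substitution $x_i\mapsto x_{i+1}$ fixes $\Delta$ and permutes $f_1,\dots,f_4$. It sends $f_0$ to $f_0+1$, because $x_1x_3+x_2x_4=(x_1+x_2)(x_2+x_3)$. So $\Gamma_0\simeq\Gamma_1$.

\smallskip
\emph{Existence.} The polar divisor of $\Phi$ on $S$ is the sum of the ten lines. Its zero divisor $Z$ therefore contains none of them and meets each in degree $-1+3=2$. By \eqref{local}, the local equation $st\Phi$ of $Z$ at an unmarked point has linear part $s+t$. So $Z$ passes smoothly through the ten unmarked points and meets the ten lines nowhere else. Its image $\Gamma_0$ has a double point at each $p_i$, and meets the six lines $\Delta=0$ only at rational points.

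The seventh rational line of the plane is $x_1=x_3$. On it we have $x_2=x_4$, so $\Phi=f_0$ and $\Delta\Phi=x_1^4x_2^2$. This line therefore meets $\Gamma_0$ in $4q+2q'$, where $q=L_{12}\cap L_{34}$ and $q'=L_{23}\cap L_{41}$ are smooth rational points of $\Gamma_0$.

Every geometric component of $\Gamma_0$ meets this line, so it passes through $q$ or $q'$. It follows that $\Gamma_0$ is either absolutely irreducible, or the union of a quartic through $q$ and a smooth conic through $q'$, both defined over $\IF_2$. Such a conic has a place of degree $2$, and this place spans a rational line. That is impossible, since all seven rational lines meet $\Gamma_0$ only at rational points.

So $\Gamma_0$ is absolutely irreducible. Its normalization $X$ is also that of $Z$. It has genus at most $10-4=6$ and at least ten rational points. By \eqref{table} it is an optimal genus $6$ curve.

Finally, suppose that $X$ is a double covering of $E$. The functions $f_1$ and $f_2$ have degree $4$ on $X$ and generate $\IF_2(X)$. One of them is not in $\IF_2(E)$, and \eqref{castelnuovo} gives the contradiction $6\le2+0+3$.
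\end{proof}

\section{Optimal curves of genus $7$}\label{sec:7}

\begin{proof}[Proof of Theorem \ref{main} for $g=7$]
Let $B$ be one of the ten degree $6$ places of $E$. Lemma~\ref{count} with $b=6$ and $n=5$ gives three double coverings $X\to E$ with branch divisor at most $B$ and $N(X)=10$. None of these curves has genus $1$, so each has branch divisor $B$ and genus $7$. By \eqref{table} they are optimal. As $B$ varies we obtain $30$ distinct coverings.

For each of them, $\IF_2(E)$ is the only subfield of $\IF_2(X)$ of index $2$ and genus $1$, because a second one would give $7\le2+2+1$ in \eqref{castelnuovo}. An isomorphism between two of these curves therefore induces an automorphism of $E$ that carries one covering to the other. Since $E$ has only $20$ automorphisms, the $30$ curves are not all isomorphic.
\end{proof}

\end{document}
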